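\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bT}{\mathbf T}
\newcommand{\TE}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\TLam}{\widetilde\Lambda}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pv}{\mathrm{pv}\!}
\newcommand{\secref}[1]{\S\ref{#1}}

\begin{document}

\title[A short proof for the fully nonlinear Peskin problem]
{A short proof of critical local well-posedness for the fully nonlinear Peskin problem}
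\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a closed elastic string with a nonlinear tension law that moves in a
two-dimensional Stokes fluid. Cameron and Strain proved that this problem is locally
well-posed for large data in the scaling critical space $\dot B^{3/2}_{2,1}$, with optimal
smoothing. We give a short, self-contained proof. When the tension vector is taken as the
unknown, the principal part of the equation is self-adjoint, and existence follows from the
spectral theorem and a fixed point argument. A single relative energy inequality gives both
uniqueness, among weak solutions with bounded derivative, and the first gain of regularity.
A single Littlewood--Paley lemma gives all further gains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Peskin devised the immersed boundary method \cite{Pe72,Pe02} to simulate elastic structures
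carried by a viscous fluid. Its basic model, now called the \emph{Peskin problem}, is a closed
elastic string in a planar Stokes fluid. We take the viscosity to be one on both sides of the
string. The position of the material point $\theta\in\T=\R/2\pi\Z$ at time $t$ is
$X(t,\theta)\in\R^2$, and a prime denotes $\partial_\theta$. A piece of string stretched by a
factor $r$ carries the tension $\TE(r)$. The tension map and the Stokeslet are
\[
 \bT(z)=\TE(|z|)\frac{z}{|z|},\qquad
 G(z)=\frac1{4\pi}\Big(-\log|z|\,I+\frac{z\otimes z}{|z|^2}\Big).
\]
Write $\delta_\alpha g(\theta)=g(\theta+\alpha)-g(\theta)$, and identify $\T$ with $[-\pi,\pi]$
when integrating in $\alpha$. The string moves with the flow that it generates, so
\begin{equation}\label{e:X}
 \partial_tX(\theta)=\int_\T G(\delta_\alpha X(\theta))\,
 \partial_\alpha\bT(X'(\theta+\alpha))\,d\alpha .
\end{equation}
One studies \eqref{e:X} for curves with positive arc-chord number
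\[
 |X|_*=\inf_{\theta\in\T,\ 0<|\alpha|\le\pi}\frac{|\delta_\alpha X(\theta)|}{|\alpha|}.
\]
Cameron and Strain \cite{CS} found a closed equation for $u=X'$ in which no derivative of $u$
appears on the right. Let $m_\alpha u(\theta)=\int_0^1u(\theta+s\alpha)\,ds$, so that
$m_\alpha X'=\delta_\alpha X/\alpha$. Their equation is
\begin{equation}\label{e:u}
 \partial_tu=\cN(u):=\pv\int_\T K_u(\theta,\alpha)\,\delta_\alpha\bT(u)(\theta)\,
 \frac{d\alpha}{\alpha^2},
\end{equation}
where the symmetric matrix $K_u$ is a second directional derivative of the Stokeslet:
\[
 K_u(\theta,\alpha)=D^2G(m_\alpha u(\theta))[u(\theta),u(\theta+\alpha)] .
\]

For the linear law $\TE(r)=r$, local well-posedness in subcritical spaces is due to Lin and
Tong \cite{LT} and to Mori, Rodenberg and Spirn \cite{MRS}. Critical spaces were reached by
Garc\'ia-Ju\'arez, Mori and Strain \cite{GMS} for data near a circle, and by Chen and Nguyen
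\cite{CN} for large data. For nonlinear laws the equation is quasilinear. Rodenberg \cite{Ro}
solved it in subcritical H\"older spaces. Cameron and Strain \cite{CS} then treated arbitrary
data in the critical space $\dot B^{3/2}_{2,1}$. They start from Rodenberg's solutions,
propagate a Besov norm with a data-dependent logarithmic weight by energy estimates on finite
differences, and control the arc-chord number by a separate argument.

Two later works also treat nonlinear laws at critical regularity. Garc\'ia-Ju\'arez and Haziot
\cite{GH} obtained global solutions near a circle, allowing small corners. Chen, Hu and Nguyen
\cite{CHN} proved local well-posedness for a class of Lipschitz data which is larger than the
class in \cite{CS}. They develop Schauder estimates in time-weighted H\"older spaces for
nonlocal systems with variable coefficients, and estimate the nonlinearity and its differences
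in those spaces. For the related Muskat problem in critical Besov spaces with summation index
one, see \cite{Ng} for small data and \cite{Mu} for large data.

In this article we give a short proof of the main theorem of \cite{CS}. It needs no earlier
existence theorem, no weighted norms, and no estimate for differences of the nonlinearity in a
critical norm. We use only classical results of analysis, and no estimate from the papers above.

\subsection{Scaling}
Equation \eqref{e:X} is invariant under $X\mapsto\ell^{-1}X(\ell t,\ell\theta)$, up to the change
of period. The spaces $L^\infty$ and $\dot B^{1/2}_{2,1}$ are therefore critical for $u$, and
$L^1_tL^\infty_\theta$ and $L^2_tL^2_\theta$ are critical for $u'$.

\subsection{Notation}\label{sec:notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, and $\langle\cdot,\cdot\rangle$ for the
$L^2(\T)$ inner product and the dual pairings that extend it. For a Banach space $Z$ we set
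$L^p_TZ=L^p(0,T;Z)$. Constants in $\lesssim$ and $\approx$ may depend on the initial data, on the
tension, and on the number $\rho$ of \secref{sec:tension}. The $H^{1/2}$ seminorm and the norm
of $B=B^{1/2}_{2,1}(\T)$ are
\[
 [g]=\Big(\int_\T\|\delta_\alpha g\|_2^2\,\frac{d\alpha}{\alpha^2}\Big)^{1/2},\qquad
 \|g\|_B=\|g\|_2+\int_\T\|\delta_\alpha g\|_2\,\frac{d\alpha}{|\alpha|^{3/2}} .
\]
For functions of mean zero, such as $X'$, the space $B$ coincides with $\dot B^{1/2}_{2,1}$. If
$\Pi_j$ is the projection onto the Fourier modes with $2^j\le1+|n|<2^{j+1}$, then
\begin{equation}\label{e:dyadic}
 \|g\|_B\approx\sum_{j\ge0}2^{j/2}\|\Pi_jg\|_2 ;
\end{equation}
see \cite[Chapter 3]{ST}. In particular $B\subset C(\T)\cap H^{1/2}$. From this embedding and the
definition of the norm,
\begin{equation}\label{e:Bfacts}
 \|gh\|_B\lesssim\|g\|_B\|h\|_B,\qquad \|g\|_B\lesssim\|g\|_2^{1/2}\|g\|_{H^1}^{1/2}.
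\end{equation}
Finally, the bilinear form associated with \eqref{e:u} is
\[
 Q_u(\psi,\varphi)=\frac12\int_\T\int_\T\delta_\alpha\varphi(\theta)\cdot
 K_u(\theta,\alpha)\,\delta_\alpha\psi(\theta)\,\frac{d\alpha}{\alpha^2}\,d\theta .
\]

\subsection{Main results}
We use the two notions of solution from \cite{CS}. Let $V=L^\infty(\T)\cap H^{1/2}(\T)$.

\begin{definition}[Weak solution]\label{d:weak}
A map $X:[0,T]\times\T\to\R^2$ is a weak solution with initial data $X_0$ if $u=X'$ is bounded,
$u$ and $\bT(u)$ belong to $L^2_TV$, $\inf_t|X(t)|_*>0$, and
\begin{equation}\label{e:weak}
 \langle\varphi(T),u(T)\rangle-\langle\varphi(0),X_0'\rangle
 =\int_0^T\langle\partial_t\varphi,u\rangle\,dt-\int_0^TQ_u(\bT(u),\varphi)\,dt
\end{equation}
for every $\varphi\in L^2_TV$ of mean zero in $\theta$ with $\partial_t\varphi\in L^2_TV^*$.
\end{definition}

\begin{definition}[Strong solution]\label{d:strong}
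The map $X$ is a strong solution if $X\in C^2((0,T]\times\T)$, $\inf_t|X(t)|_*>0$, equation
\eqref{e:u} holds pointwise for $t>0$, and $\|X'(t)-X_0'\|_\infty\to0$ as $t\to0$.
\end{definition}

Equation \eqref{e:u} does not detect a time-dependent translation of $X$, so uniqueness refers
to $X'$. The translation is fixed by \eqref{e:X}.

\begin{theorem}\label{t:main}
Suppose that $X_0'\in\dot B^{1/2}_{2,1}(\T;\R^2)$ and $|X_0|_*>0$, and that
$\TE\in C^{1,1}_\loc(0,\infty)$ satisfies $\TE>0$ and $\TE'>0$. Then the following hold for some
$T>0$.
\begin{enumerate}
\item There is a weak solution $X$ on $[0,T]$ with initial data $X_0$. It is a strong solution
and it solves \eqref{e:X}.
\item Every weak solution $Y$ on $[0,T]$ with initial data $X_0$ satisfies $Y'=X'$.
\item $X\in C^{2,\beta}_\loc((0,T]\times\T)$ for all $0<\beta<1$.
\item If $\TE\in C^{k,\gamma}_\loc(0,\infty)$ with $k\ge2$ and $0<\gamma<1$, then the string is
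of class $C^{k+1,\gamma}$ for positive times: $X'\in C^{k,\gamma}_\loc((0,T]\times\T)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:wording}
This is \cite[Theorem 1.5]{CS}, with the same hypotheses; we follow the numbering of the arXiv
version. In two places the wording there can be read as claiming more than is proved there, and
we do not prove those stronger readings either.

(a) In \cite[Definition 1.2]{CS} the boundedness of $X'$ is not written out. Without it $K_u$ may
be unbounded, and nothing ensures that the last integral in \eqref{e:weak} converges. Solutions
whose derivative is instantly unbounded are set aside in \cite[Remark 1.13]{CS}. The uniqueness
theorem \cite[Theorem 1.8]{CS} concerns solutions with $X'\in L^\infty_TB\cap L^2_TH^1$, which is
a stronger requirement than ours. Our proof shows that a distributional solution with
$Y'\in L^2_TV$ and $\inf_t|Y(t)|_*>0$ satisfies $Y'=X'$ for as long as $Y'$ stays bounded.

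(b) Conclusion (4) is written $X\in C^{k+1,\gamma}_\loc$ in \cite{CS}, and is established there
in the form stated above \cite[Proposition 6.8]{CS}. It covers every derivative of $X$ of order
$k+1$ except $\partial_t^{k+1}X$, which is not estimated in \cite{CS}. For that derivative we
obtain the modulus of continuity $h^\gamma\log(1/h)$ in \secref{sec:proof}; we do not remove the
logarithm.
\end{remark}

\subsection{The assumptions on the tension}\label{sec:tension}
Fix $0<\rho<1$. We call $u:\T\to\R^2$ \emph{admissible} if $|u|\le1/\rho$ and
$|m_\alpha u|\ge\rho$ for $0<|\alpha|\le\pi$. Letting $\alpha\to0$ gives $|u|\ge\rho$ almost
everywhere. For admissible functions, then, only the values of $\TE$ on $[\rho,1/\rho]$ matter,
and as in \cite{CS} we may change $\TE$ elsewhere.

Choose $c>0$ with $cr\le\TE(r)\le r/c$ on $[\rho/2,2/\rho]$. Let $\chi_1$ and $\chi_2$ be smooth
nondecreasing functions that pass from $0$ to $1$ on $[\rho/2,\rho]$ and on $[1/\rho,2/\rho]$
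respectively. We replace $\TE$ by
\[
 (1-\chi_1)\,cr+(\chi_1-\chi_2)\,\TE+\chi_2\,r/c .
\]
This function is as smooth as $\TE$, has positive derivative, and is linear near $0$ and near
$\infty$. The matrix $D\bT(z)$ is symmetric, with eigenvalues $\TE'(|z|)$ and $\TE(|z|)/|z|$. So
once $\rho$ is chosen we may assume that, on all of $\R^2$ and for some $\lambda>0$,
\begin{equation}\label{e:tension}
 \bT=\nabla W,\qquad \lambda I\le D\bT\le\lambda^{-1}I,\qquad D\bT\text{ is Lipschitz},
\end{equation}
where $W(z)=\int_0^{|z|}\TE(r)\,dr$. In particular $\bT$ is a bi-Lipschitz $C^1$ diffeomorphism
of $\R^2$.

\subsection{The operators $\Lambda$ and $\TLam$}
Let $\Lambda$ be the Fourier multiplier on $\T$ with symbol $|n|$, and set
\begin{equation}\label{e:Lam}
 \TLam g=-\frac1{4\pi}\,\pv\int_\T\delta_\alpha g\,\frac{d\alpha}{\alpha^2}
 =\frac14\Lambda g+\frac1{4\pi}\int_{|\alpha|>\pi}\delta_\alpha g\,\frac{d\alpha}{\alpha^2}.
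\end{equation}
The symbol of $\TLam$ is
$\frac1{4\pi}\int_\T(1-\cos n\alpha)\alpha^{-2}d\alpha\approx|n|$. Thus $\TLam$ is nonnegative and
self-adjoint on $L^2$ with domain $H^1$, and
\begin{equation}\label{e:Lamnorm}
 \|\TLam g\|_2\approx\|g'\|_2,\qquad \|\TLam g\|_B\approx\|g'\|_B .
\end{equation}

\subsection{Overview of the proof}
As in \cite{CS}, we write \eqref{e:u} as $\partial_tu+\TLam\bT(u)=R(u)$ with a quadratic
remainder $R$. We then take $f=\bT(u)$ as the unknown. The principal part becomes
$D\bT(u)\TLam f$, and the operator $D\bT(X_0')\TLam$ is self-adjoint for a weighted inner
product, however rough its coefficient is. The spectral theorem therefore bounds $\partial_tf$
and $f'$ in $L^1_TB$, with no localization and no commutators. This is the simplest case of the
maximal regularity theorem of Da Prato and Grisvard \cite{DG}, whose use in free boundary
problems is developed in \cite{DHMT}. It keeps $u(t)$ uniformly close to $X_0'$, so the arc-chord
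condition persists automatically.

For uniqueness we apply the relative energy method of Dafermos \cite{Da} and DiPerna \cite{Di}
to the elastic energy $\int W(u)$. We need only that the viscous dissipation of the weak solution
is nonnegative. The error terms lose a logarithm, which Yudovich's argument \cite{Yu} absorbs
because $u'\in L^1_TL^\infty$. The same inequality, applied to $u$ and its translates, shows that
$u(t)\in H^1$ for $t>0$.

For higher regularity we freeze $D\bT(u)$ at the point where the solution is evaluated. We take
this idea from V\'azquez, de Pablo, Quir\'os and Rodr\'iguez \cite{VPQR}; versions of it are used
in \cite{CS,CHN}. We carry it out on space-time Littlewood--Paley blocks, as in Bony's
paralinearization \cite{Bo}. This treats all orders at once, and we never differentiate the
equation.

\subsection{Outline}
In \secref{sec:structure} we record the structure of \eqref{e:u} and its relation to \eqref{e:X}.
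The linear and nonlinear estimates are in \secref{sec:main}, and the solution is constructed in
\secref{sec:exist}. The relative energy inequality is proved in \secref{sec:cont} and the
smoothing in \secref{sec:reg}. We assemble Theorem \ref{t:main} in \secref{sec:proof}.

\section{Structure of the general tension equation}\label{sec:structure}

The map $(a,b,z)\mapsto D^2G(z)[a,b]$ is smooth for $z\ne0$, so it is Lipschitz on compact
subsets of that region. Differentiating $G(sz)=G(z)-\frac{\log s}{4\pi}I$ twice at $s=1$ gives
$D^2G(z)[z,z]=\frac1{4\pi}I$. Hence, for admissible $u$ and $v$,
\begin{gather}
 |K_u|\lesssim1,\qquad
 \Big|K_u-\frac I{4\pi}\Big|\lesssim|\delta_\alpha u|+|m_\alpha u-u|,\label{e:K}\\
 \|K_u(\cdot,\alpha)-K_v(\cdot,\alpha)\|_2\lesssim\|u-v\|_2 .\label{e:Kdiff}
\end{gather}
In particular $|Q_u(\psi,\varphi)|\lesssim[\psi][\varphi]$. We split
\begin{equation}\label{e:split}
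 \cN(u)=-\TLam\bT(u)+R(u),\qquad R(u)=\int_\T a_\alpha b_\alpha\,\frac{d\alpha}{\alpha^2},
\end{equation}
where
\[
 a_\alpha=K_u(\cdot,\alpha)-\frac I{4\pi},\qquad b_\alpha=\delta_\alpha\bT(u).
\]
If $u$ is admissible and Lipschitz, then $a_\alpha b_\alpha=O(\alpha^2)$, and the principal value
in \eqref{e:u} converges in $L^2$. The substitution
$(\theta,\alpha)\mapsto(\theta+\alpha,-\alpha)$ preserves $K_u$ and changes the sign of
$b_\alpha$. For such $u$ it gives
\begin{equation}\label{e:NQ}
 \langle\cN(u),\varphi\rangle=-Q_u(\bT(u),\varphi),\qquad\varphi\in H^{1/2}.
\end{equation}

The next lemma connects \eqref{e:u} with \eqref{e:X}. Its second assertion expresses the
familiar fact that the fluid dissipates energy; compare \cite{LT,MRS}.

\begin{lemma}\label{l:Q}
Let $X:\T\to\R^2$ be Lipschitz, with $u=X'$ admissible. For Lipschitz $\varphi$ and $\psi$,
\begin{equation}\label{e:QG}
 Q_u(\psi,\varphi)=\int_\T\int_\T\varphi'(\theta)\cdot G(X(\eta)-X(\theta))\,\psi'(\eta)
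 \,d\eta\,d\theta .
\end{equation}
Moreover $Q_u(\varphi,\varphi)\ge0$ for every $\varphi\in H^{1/2}$.
\end{lemma}

\begin{proof}
Let $\phi$ be an even mollifier supported in the unit disk with $\widehat\phi\ge0$, and let
$G_\varepsilon=G*\varepsilon^{-2}\phi(\cdot/\varepsilon)$. Uniformly in $\varepsilon<1/2$,
\[
 |G_\varepsilon(z)|\lesssim1+|\log|z||,\qquad |D^2G_\varepsilon(z)|\lesssim|z|^{-2}.
\]
(For the second bound when $|z|\le2\varepsilon$, put one derivative on each factor.) The kernel
\[
 K^\varepsilon(\theta,\eta)=-\partial_\theta\partial_\eta G_\varepsilon(X(\eta)-X(\theta))
 =D^2G_\varepsilon(X(\eta)-X(\theta))[u(\theta),u(\eta)]
\]
is symmetric in $(\theta,\eta)$ and has mean zero in each variable. Therefore
\begin{align*}
 \frac12\iint(\varphi(\eta)-\varphi(\theta))\cdot K^\varepsilon(\psi(\eta)-\psi(\theta))
 &=-\iint\varphi(\theta)\cdot K^\varepsilon\psi(\eta)\\
 &=\iint\varphi'(\theta)\cdot G_\varepsilon(X(\eta)-X(\theta))\,\psi'(\eta).
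\end{align*}
Since $D^2G$ is even and homogeneous of degree $-2$, we have
$\alpha^2K^\varepsilon(\theta,\theta+\alpha)\to K_u(\theta,\alpha)$ boundedly. Dominated
convergence gives \eqref{e:QG}.

The Stokeslet has Fourier symbol $|\xi|^{-4}\xi^\perp\otimes\xi^\perp$. For $\psi=\varphi$ the
middle expression above is thus
\[
 \frac1{4\pi^2}\int_{\R^2}\Big|\int_\T(\xi\cdot u)(\xi^\perp\cdot\varphi)\,e^{i\xi\cdot X}
 d\theta\Big|^2\,\frac{\widehat\phi(\varepsilon\xi)}{|\xi|^4}\,d\xi\ge0 .
\]
So $Q_u(\varphi,\varphi)\ge0$ for Lipschitz $\varphi$, and by density for $\varphi\in H^{1/2}$.
\end{proof}

\section{Main estimate}\label{sec:main}

This section contains the three estimates needed for existence. The first concerns the linear
problem.

\begin{proposition}\label{p:linear}
Let $A_0\in B$ take values in the symmetric matrices, with $\lambda I\le A_0\le\lambda^{-1}I$, and
let $\cL=A_0\TLam$ with domain $H^1$. Then $-\cL$ generates a bounded semigroup on $L^2$. For
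$0<T\le1$, $g_0\in B$ and $h\in L^1_TB$, the function
\[
 g(t)=e^{-t\cL}g_0+\int_0^te^{-(t-s)\cL}h(s)\,ds
\]
belongs to $W^{1,1}(0,T;B)$ and solves $\partial_tg+\cL g=h$. With $C$ depending only on $A_0$,
\begin{equation}\label{e:linear}
 \|g\|_{L^\infty_TB}+\|\partial_tg\|_{L^1_TB}+\|g'\|_{L^1_TB}+\|g'\|_{L^2_TL^2}
 \le C\big(\|g_0\|_B+\|h\|_{L^1_TB}\big).
\end{equation}
\end{proposition}

\begin{proof}
The inner product $\langle A_0^{-1}\cdot,\cdot\rangle$ is equivalent to the usual one on $L^2$,
and $\cL$ is nonnegative and self-adjoint with respect to it. By \eqref{e:Lamnorm},
$\|(1+\cL)g\|_2\approx\|g\|_{H^1}$. For $j\ge0$ let $P_j$ be the spectral projection of $1+\cL$
onto $[2^j,2^{j+1})$. Then
\[
 \|P_jg\|_2\lesssim\min\big(\|g\|_2,\,2^{-j}\|g\|_{H^1}\big),\qquad
 \|P_jg\|_{H^1}\lesssim2^j\|P_jg\|_2,
\]
and the Fourier projections $\Pi_j$ obey the same bounds. Hence
$\|P_j\Pi_lg\|_2\lesssim\min(1,2^{l-j})\|\Pi_lg\|_2$, and likewise with $P$ and $\Pi$ exchanged.
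Since $\sum_j2^{j/2}\min(1,2^{l-j})\lesssim2^{l/2}$, \eqref{e:dyadic} yields
\begin{equation}\label{e:spectral}
 \|g\|_B\approx\sum_{j\ge0}2^{j/2}\|P_jg\|_2 .
\end{equation}
For $0\le t\le1$ the spectral theorem gives
\[
 \|e^{-t\cL}P_jg_0\|_2\lesssim\|P_jg_0\|_2,\qquad
 \|\cL e^{-t\cL}P_jg_0\|_2\lesssim2^je^{-2^jt}\|P_jg_0\|_2 .
\]
The function $2^je^{-2^jt}$ has norm at most $1$ in $L^1(0,1)$ and at most $2^{j/2}$ in
$L^2(0,1)$. Summing over $j$ with \eqref{e:spectral}, we find
\[
 \|e^{-t\cL}g_0\|_{L^\infty_1B}+\|\cL e^{-t\cL}g_0\|_{L^1_1B}+\|\cL e^{-t\cL}g_0\|_{L^2_1L^2}
 \lesssim\|g_0\|_B .
\]
By Minkowski's inequality the Duhamel term satisfies the same bound with $\|h\|_{L^1_TB}$ on the
right. The equation $\partial_tg=h-\cL g$ holds after each $P_j$ is applied, and therefore it
holds in $L^1_TB$. Finally $\TLam g=A_0^{-1}\cL g$, and $A_0^{-1}\in B$ because
$|\delta_\alpha A_0^{-1}|\le\lambda^{-2}|\delta_\alpha A_0|$. Now \eqref{e:Bfacts} and
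\eqref{e:Lamnorm} give \eqref{e:linear}.
\end{proof}

Next we bound the remainder.

\begin{lemma}\label{l:R}
If $u$ is admissible and Lipschitz, then
\begin{equation}\label{e:R}
 \|R(u)\|_B\lesssim\|u'\|_\infty^{1/2}\|u'\|_2,\qquad \|R(u)\|_\infty\lesssim\|u'\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:K} and the chain rule,
\[
 |a_\alpha(\theta)|+|b_\alpha(\theta)|\lesssim
 \min\Big(1,\Big|\int_0^\alpha|u'(\theta+s)|\,ds\Big|\Big),\qquad
 \|a_\alpha'\|_2+\|b_\alpha'\|_2\lesssim\|u'\|_2 .
\]
The bound for $\|R(u)\|_\infty$ follows from the first of these and Hardy's inequality. With
$\mu_\alpha=\min(1,|\alpha|\|u'\|_\infty)$ we also obtain
\begin{equation}\label{e:ab}
 \|a_\alpha b_\alpha\|_2\lesssim\mu_\alpha|\alpha|\,\|u'\|_2,\qquad
 \|a_\alpha b_\alpha\|_{H^1}\lesssim\mu_\alpha\|u'\|_2 .
\end{equation}
So $\|a_\alpha b_\alpha\|_B\lesssim\mu_\alpha|\alpha|^{1/2}\|u'\|_2$ by \eqref{e:Bfacts}. It
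remains to note that $\int_\R\mu_\alpha|\alpha|^{-3/2}d\alpha=8\|u'\|_\infty^{1/2}$.
\end{proof}

The last estimate is the reason why a $C^{1,1}$ tension suffices.

\begin{lemma}\label{l:comp}
If $\Psi$ is Lipschitz, then $g\mapsto\Psi(g)$ maps $B$ continuously into $B$.
\end{lemma}

\begin{proof}
Since $|\delta_\alpha\Psi(g)|\lesssim|\delta_\alpha g|$, the map takes $B$ to $B$. The norm
$\|\delta_\alpha(\Psi(g)-\Psi(g_0))\|_2$ is bounded by a multiple of $\|g-g_0\|_2$, and also by a
multiple of $\|\delta_\alpha g\|_2+\|\delta_\alpha g_0\|_2$. Hence
\[
 \|\Psi(g)-\Psi(g_0)\|_B\lesssim\|g-g_0\|_B+
 \int_\T\min\big(\|g-g_0\|_2,\|\delta_\alpha g_0\|_2\big)\frac{d\alpha}{|\alpha|^{3/2}} .
\]
As $g\to g_0$ in $B$, the integral tends to zero by dominated convergence.
\end{proof}

\section{Existence and control of the arc-chord condition}\label{sec:exist}

Let $u_0=X_0'$. Choose $\rho$ so that $|X_0|_*\ge2\rho$ and $\|u_0\|_\infty+\rho\le1/\rho$, and
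arrange \eqref{e:tension}. Every $u$ with $\|u-u_0\|_\infty\le\rho$ is then admissible.

\begin{proposition}\label{p:exist}
There are $T>0$ and a weak solution $X$ on $[0,T]$ with initial data $X_0$ such that $u=X'$ is
admissible at every time,
\begin{equation}\label{e:class}
 u\in W^{1,1}(0,T;B),\qquad u'\in L^1_TL^\infty\cap L^2_TL^2,
\end{equation}
and \eqref{e:X} and \eqref{e:u} hold for almost every $t$.
\end{proposition}

\begin{proof}
Let $A=D\bT\circ\bT^{-1}$, which is Lipschitz. Put $f_0=\bT(u_0)$ and $A_0=A(f_0)$. Both lie in
$B$ by Lemma \ref{l:comp}, so Proposition \ref{p:linear} applies to $\cL=A_0\TLam$. In terms of
$f=\bT(u)$, equation \eqref{e:u} reads
\begin{equation}\label{e:f}
 \partial_tf+\cL f=h(f),\qquad h(f):=(A_0-A(f))\TLam f+A(f)\,R(\bT^{-1}(f)).
\end{equation}
For small $\varepsilon>0$ and $T\le1$ define
\begin{gather*}
 d(f)=\|f-f_0\|_{L^\infty_TB}+\|f'\|_{L^1_TB}+\|f'\|_{L^2_TL^2},\qquad
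 \cS=\{f\in L^2_TL^2:d(f)\le\varepsilon\},\\
 \Phi(f)(t)=e^{-t\cL}f_0+\int_0^te^{-(t-s)\cL}h(f(s))\,ds .
\end{gather*}
The set $\cS$ is convex, and it is closed in $L^2_TL^2$ by Fatou's lemma. If $f\in\cS$, then
$u=\bT^{-1}(f)$ satisfies $|u'|\lesssim|f'|$ and $\|u-u_0\|_\infty\lesssim\varepsilon$. Thus $u$ is
admissible when $\varepsilon$ is small. We check the hypotheses of Schauder's fixed point theorem.

\emph{Step 1: $\Phi$ maps $\cS$ into $\cS$.} By Lemma \ref{l:comp},
\[
 \omega(\varepsilon):=\sup\{\|A(g)-A_0\|_B:\|g-f_0\|_B\le\varepsilon\}\to0
 \quad\text{as }\varepsilon\to0 .
\]
For $f\in\cS$, the algebra property and Lemma \ref{l:R} give
\[
 \|h(f)\|_{L^1_TB}\lesssim\omega(\varepsilon)\|f'\|_{L^1_TB}
 +\|f'\|_{L^1_TL^\infty}^{1/2}\|f'\|_{L^2_TL^2}
 \lesssim\big(\omega(\varepsilon)+\varepsilon^{1/2}\big)\varepsilon ,
\]
with constants independent of $\varepsilon$ and $T$. By \eqref{e:linear} we can fix $\varepsilon$
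so that $d(\Phi(f))\le d(e^{-t\cL}f_0)+\varepsilon/2$ for all $T\le1$. Proposition
\ref{p:linear} also shows that $d(e^{-t\cL}f_0)\to0$ as $T\to0$. We fix $T$ so that this quantity
is at most $\varepsilon/2$. Then $\cS$ is nonempty and $\Phi(\cS)\subset\cS$.

\emph{Step 2: compactness.} By \eqref{e:linear}, $\Phi(\cS)$ is bounded in
$W^{1,1}\cap L^\infty$ on $(0,T)\times\T$. By Rellich's theorem it is relatively compact in
$L^1_TL^1$, and hence in $L^2_TL^2$.

\emph{Step 3: continuity.} Let $f_n\to f$ in $L^2_TL^2$ within $\cS$. It suffices to show that
$h(f_n)\to h(f)$ in $L^1_TL^2$ along a subsequence. We may therefore assume that
$A(f_n)\to A(f)$ boundedly and almost everywhere. By interpolation,
\[
 \|\TLam(f_n-f)\|_{L^1_TL^2}\lesssim
 \|f_n-f\|_{L^1_TL^2}^{1/3}\|f_n'-f'\|_{L^1_TB}^{2/3}\to0 .
\]
For each $\alpha$, the product $a_\alpha b_\alpha\in L^1_TL^2$ depends continuously on $f$ by
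\eqref{e:Kdiff}. By \eqref{e:ab} and $\mu_\alpha\le(|\alpha|\|u'\|_\infty)^{1/2}$, its norm is
$O(|\alpha|^{3/2})$ uniformly on $\cS$. Dominated convergence in $\alpha$ gives
$R(\bT^{-1}(f_n))\to R(\bT^{-1}(f))$ in $L^1_TL^2$. Hence $h(f_n)\to h(f)$.

\emph{Step 4: the solution.} Let $f$ be a fixed point of $\Phi$. It belongs to $W^{1,1}(0,T;B)$
and solves \eqref{e:f}. By the chain rule $u=\bT^{-1}(f)$ satisfies $u(0)=u_0$ and
\[
 \partial_tu=-\TLam f+R(u)=\cN(u)\in L^1_TB .
\]
This gives \eqref{e:class}. Taking $\varphi$ constant in \eqref{e:NQ}, we see that $u(t)$ keeps
mean zero, so it is the derivative of a closed curve. Define
\[
 \mathcal U(t,\theta)=\int_\T G(\alpha\,m_\alpha u(t,\theta))\,f'(t,\theta+\alpha)\,d\alpha,
 \qquad X(t)=X_0+\int_0^t\mathcal U(s)\,ds .
\]
Here $\mathcal U\in L^1_TL^\infty$. By \eqref{e:NQ} and \eqref{e:QG} we have
$\mathcal U'=\cN(u)$. So $X'=u$, and $X$ solves \eqref{e:X}. Finally, $u$ is absolutely
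continuous in time with values in $V$, and every test function in Definition \ref{d:weak} is
absolutely continuous with values in $V^*$. The product rule and \eqref{e:NQ} give
\eqref{e:weak}.
\end{proof}

\section{Continuity estimate and uniqueness}\label{sec:cont}

In this section $u$ is the solution from Proposition \ref{p:exist}, and $v=Y'$ for an arbitrary
weak solution $Y$, whose initial data $Y_0$ may differ from $X_0$. We decrease $\rho$ until $v$
is admissible too, and arrange \eqref{e:tension} for this value of $\rho$. Using smooth test
functions in \eqref{e:weak}, we find that $\partial_tv\in L^2_TH^{-1/2}$ and
\begin{equation}\label{e:v}
 \langle\partial_tv,\varphi\rangle=-Q_v(\bT(v),\varphi)
 \qquad\text{for almost every $t$ and all }\varphi\in H^{1/2}.
\end{equation}
Since $v\in L^2_TH^{1/2}$, it has a representative in $C([0,T];L^2)$, and $v(0)=Y_0'$. We always
use this representative.

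Set $\sigma=\bT(v)-\bT(u)$, and define the relative energy
\[
 E(t)=\int_\T\big(W(v)-W(u)-\bT(u)\cdot(v-u)\big)\,d\theta .
\]
By \eqref{e:tension}, $E\approx\|v-u\|_2^2\approx\|\sigma\|_2^2$. The functions $[\sigma(t)]^2$ and
\[
 N(t)=1+\|u'(t)\|_\infty+\|\partial_tu(t)\|_\infty
\]
are integrable on $(0,T)$, by Definition \ref{d:weak} and \eqref{e:class}.

\begin{proposition}\label{p:rel}
The function $E$ is absolutely continuous. There is a constant $C_1$ such that, for almost every
$t$ and every $0<r\le1$,
\begin{equation}\label{e:rel}
 \frac{dE}{dt}+Q_v(\sigma,\sigma)\le r[\sigma]^2+C_1\log(e/r)\,NE .
\end{equation}
\end{proposition}

\begin{proof}
We claim that
\[
 \frac{dE}{dt}=\langle\partial_tv,\sigma\rangle-\langle\partial_tu,D\bT(u)(v-u)\rangle .
\]
If $v$ is replaced by its mollification $v_\varepsilon$ in $\theta$, this is the chain rule. As
$\varepsilon\to0$, $\partial_tv_\varepsilon\to\partial_tv$ strongly in $L^2_TH^{-1/2}$, and
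$\bT(v_\varepsilon)\to\bT(v)$ weakly in $L^2_TH^{1/2}$. So the identity, integrated in time,
passes to the limit. Inserting \eqref{e:v} and the same equation for $u$, we obtain
\[
 \frac{dE}{dt}+Q_v(\sigma,\sigma)=(Q_u-Q_v)(\bT(u),\sigma)
 +\langle\partial_tu,\sigma-D\bT(u)(v-u)\rangle .
\]
The last term is $O(NE)$, because $D\bT$ is Lipschitz. For the other term on the right we use
\eqref{e:Kdiff} and $\|\delta_\alpha\bT(u)\|_\infty\lesssim\min(1,N|\alpha|)$:
\[
 |(Q_u-Q_v)(\bT(u),\sigma)|\lesssim
 E^{1/2}\int_\T\min(1,N|\alpha|)\,\|\delta_\alpha\sigma\|_2\,\frac{d\alpha}{\alpha^2}.
\]
By the Cauchy--Schwarz inequality, the region $|\alpha|\le r/N$ contributes at most
$(2rN)^{1/2}[\sigma]$ to the integral. Since $\|\delta_\alpha\sigma\|_2\le2\|\sigma\|_2$, the rest
contributes at most $4N\log(e/r)\|\sigma\|_2$. Young's inequality now gives \eqref{e:rel}.
\end{proof}

Letting $r\to0$ gives uniqueness.

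\begin{corollary}\label{c:unique}
If $Y_0'=X_0'$, then $v=u$.
\end{corollary}

\begin{proof}
By Lemma \ref{l:Q}, $Q_v(\sigma,\sigma)\ge0$. Divide $[0,T]$ into finitely many intervals, on each
of which $C_1\int N\,dt\le1/2$. Suppose that $E$ vanishes at the left endpoint of one of them. By
\eqref{e:rel} and Gr\"onwall's inequality, on that interval
\[
 E\le(e/r)^{1/2}\,r\int_0^T[\sigma]^2dt\qquad\text{for all }0<r\le1 .
\]
So $E$ vanishes on the whole interval. Since $E(0)=0$, it vanishes on $[0,T]$.
\end{proof}

Keeping $r$ fixed gives the first gain of regularity.

\begin{corollary}\label{c:H1}
There is a constant $C$ such that $\|u'(t)\|_2\le Ct^{-1/2}$ for $0<t\le T$.
\end{corollary}

\begin{proof}
Take $v(t,\theta)=u(t,\theta+\beta)$. The function $u$ is uniformly continuous on
$[0,T]\times\T$. By \eqref{e:K} there is thus $\alpha_0>0$, independent of $t$ and $\beta$, such
that $K_v\ge\frac1{8\pi}I$ for $|\alpha|\le\alpha_0$. It follows that
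\[
 Q_v(\sigma,\sigma)\ge\frac1{16\pi}[\sigma]^2-C\|\sigma\|_2^2 .
\]
With $r=\frac1{16\pi}$, \eqref{e:rel} gives $dE/dt\le CNE$. Hence
$\|\delta_\beta u(t)\|_2\le C\|\delta_\beta u(s)\|_2$ for $s\le t$, uniformly in $\beta$. Divide by
$|\beta|$ and let $\beta\to0$ to get $\|u'(t)\|_2\le C\|u'(s)\|_2$ for almost every $s<t$. Now
square and integrate over $s\in(0,t)$, using $u'\in L^2_TL^2$.
\end{proof}

\section{Higher regularity}\label{sec:reg}

We continue with the solution $u$ of Proposition \ref{p:exist}. In this section $C^s$ is the
H\"older space of order $s$ in the joint variable $(t,\theta)$. The subscript ``loc'' refers to
the sets $J\times\T$ with $J\subset(0,T)$ a compact interval, and constants may depend on $J$ and
on $u$. Call a noninteger $s>0$ \emph{allowed} if $\TE\in C^s_\loc(0,\infty)$. Then
$\bT\in C^s_\loc(\R^2)$ by \secref{sec:tension}. Every noninteger $s<2$ is allowed.

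\begin{proposition}\label{p:reg}
We have $u\in C^s_\loc$ for every allowed $s$.
\end{proposition}

We use the following standard facts; see \cite[Appendix A]{Ho} and \cite[Chapter 2]{BCD}.
Composition with a Lipschitz function of class $C^s_\loc$ maps bounded sets of $C^s$ to bounded
sets of $C^s$. For $0\le r\le s$,
\begin{equation}\label{e:holder}
 \|gh\|_{C^s}\lesssim\|g\|_{L^\infty}\|h\|_{C^s}+\|g\|_{C^s}\|h\|_{L^\infty},\qquad
 \|g\|_{C^r}\lesssim\|g\|_{L^\infty}^{1-r/s}\|g\|_{C^s}^{r/s}.
\end{equation}
Let $\Delta_j$, $j\ge0$, be the smooth Littlewood--Paley projections on $\R^2$ to frequencies of
size $2^j$. For noninteger $s>0$, a bounded function $g$ lies in $C^s(\R^2)$ if and only if
$\|\Delta_jg\|_{L^\infty}=O(2^{-js})$.

By \eqref{e:Lam} and \eqref{e:split},
\begin{equation}\label{e:pm}
 \partial_tu+\frac14\Lambda\bT(u)=\widetilde R,\qquad
 \widetilde R:=R(u)-\frac1{4\pi}\int_{|\alpha|>\pi}\delta_\alpha\bT(u)\,\frac{d\alpha}{\alpha^2}.
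\end{equation}
We write $s_*=\min(s,1)$. The first lemma passes regularity from $u$ to $\widetilde R$, and the
second passes it back.

\begin{lemma}\label{l:Rholder}
If $s>1/2$ is allowed and $u\in C^s_\loc$, then $\widetilde R\in C^r_\loc$ for $0<r<s+s_*-1$.
\end{lemma}

\begin{proof}
The integral over $|\alpha|>\pi$ lies in $C^s_\loc$. On $J\times\T$, the functions $a_\alpha$ and
$b_\alpha$ are $O(1)$ in $C^s$ and $O(|\alpha|^{s_*})$ in $L^\infty$, uniformly in $\alpha$. Their
product is therefore $O(|\alpha|^{s_*})$ in $C^s$ and $O(|\alpha|^{2s_*})$ in $L^\infty$. By
\eqref{e:holder},
\[
 \|a_\alpha b_\alpha\|_{C^r}\lesssim|\alpha|^{s_*(2-r/s)} .
\]
The exponent exceeds $1$ when $r<s+s_*-1$, so this bound is integrable against
$d\alpha/\alpha^2$.
\end{proof}

\begin{lemma}\label{l:gain}
Let $s$ and $q$ be allowed, with $1/2\le s<q\le s+s_*$, and let $u\in C^s_\loc$. Assume that
$\widetilde R\in L^\infty_\loc$ if $q<1$, and that $\widetilde R\in C^{q-1}_\loc$ if $q>1$. Then
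$u\in C^q_\loc$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,T)$, and put
\[
 U=\chi u,\qquad F=\chi\bT(u),\qquad S=\chi\widetilde R+(\partial_t\chi)u .
\]
We regard these as functions on $\R^2$, periodic in $\theta$. Then
\[
 \partial_tU+\tfrac14\Lambda F=S,\qquad \|\Delta_jS\|_{L^\infty}\lesssim2^{-j(q-1)} .
\]
Multiplying $u$ by a time cutoff that equals one on the support of $\chi$ does not change $U$ or
$F$, so we may suppose that $u\in C^s(\R^2)$. For $y\in\R^2$ let
\[
 A_y=D\bT(u(y)),\qquad F_y=F-A_yU=\chi\,\big(\bT(u)-A_yu\big).
\]
All the bounds below are uniform in $y$.

\emph{Step 1: $F_y$ is of class $C^q$ at the point $y$.} Let $p$ be the Taylor polynomial of $u$
at $y$ of degree $\lfloor s\rfloor$, and let $|z-y|\le1$. Then $|u(z)-p(z)|\lesssim|z-y|^s$, and
$|D\bT-A_y|\lesssim|z-y|^{s_*}$ on the segment from $p(z)$ to $u(z)$. Hence
\[
 F_y(z)=\big(\chi\,(\bT(p)-A_yp)\big)(z)+O(|z-y|^{s+s_*}).
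\]
The first term on the right is bounded in $C^q$ on $\{|z-y|\le1\}$. So $F_y(z)$ differs by
$O(|z-y|^q)$ from a polynomial in $z-y$ of degree less than $q$ with bounded coefficients. This
remains true for $|z-y|>1$, because $F_y$ is bounded. The kernel of $\Delta_j$ is a Schwartz
function at scale $2^{-j}$ that annihilates polynomials, so $|\Delta_jF_y(y)|\lesssim2^{-jq}$.
Since $F_y=F_z+(A_z-A_y)U$ and $|A_z-A_y|\lesssim|z-y|^{1/4}$, it follows that
\begin{equation}\label{e:Fy}
 |\Delta_jF_y(z)|\lesssim2^{-jq}+|z-y|^{1/4}\|\Delta_jU\|_{L^\infty}
 \qquad\text{for all }y,z\in\R^2 .
\end{equation}

\emph{Step 2: inversion.} For fixed $y$ we have the constant coefficient system
\begin{equation}\label{e:frozen}
 \big(\partial_t+\tfrac14A_y\Lambda\big)\Delta_jU=\Delta_jS-\tfrac14\Lambda\Delta_jF_y .
\end{equation}
Let $\zeta\in C_c^\infty(\R^2\setminus\{0\})$ equal one on the support of the symbol of
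$\Delta_0$. Let $\kappa_1$ and $\kappa_2$ be the convolution kernels on $\R^2$ with symbols
\[
 M_1(\tau,\xi)=\zeta(\tau,\xi)\big(i\tau I+\tfrac14|\xi|A_y\big)^{-1},\qquad
 M_2=\tfrac14|\xi|M_1 .
\]
By \eqref{e:tension}, $M_l$, $\partial_\tau M_l$, $\partial_\xi M_l$ and
$\partial_\tau\partial_\xi M_l$ are bounded and compactly supported for $l=1,2$. By Plancherel's
theorem, $(1+|t|)(1+|\theta|)\kappa_l$ is bounded in $L^2(\R^2)$. The Cauchy--Schwarz inequality
then gives
\begin{equation}\label{e:moment}
 \int_{\R^2}(1+|z|)^{1/4}|\kappa_l(z)|\,dz\lesssim1 .
\end{equation}
Taking the Fourier transform of \eqref{e:frozen} on $\R\times\T$ and solving for $\Delta_jU$, we
find
\[
 \Delta_jU(y)=\int_{\R^2}\Big(2^{-j}\kappa_1(z)\,\Delta_jS(y-2^{-j}z)
 -\kappa_2(z)\,\Delta_jF_y(y-2^{-j}z)\Big)dz .
\]
Insert \eqref{e:Fy} and \eqref{e:moment}, and take the supremum over $y$:
\[
 \|\Delta_jU\|_{L^\infty}\lesssim2^{-jq}+2^{-j/4}\|\Delta_jU\|_{L^\infty}.
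\]
For large $j$ the last term is absorbed by the left side. Thus $U\in C^q(\R^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reg}]
By Corollary \ref{c:H1}, $\|u(t)\|_{H^1}$ is locally bounded on $(0,T)$. So
$\widetilde R\in L^\infty_\loc$ by \eqref{e:R}, and $\|\partial_tu(t)\|_2$ is locally bounded by
\eqref{e:pm}. For $t_1,t_2\in J$ we get
\[
 \|u(t_1)-u(t_2)\|_\infty\lesssim\|u(t_1)-u(t_2)\|_2^{1/2}\|u(t_1)-u(t_2)\|_{H^1}^{1/2}
 \lesssim|t_1-t_2|^{1/2}.
\]
Together with $H^1(\T)\subset C^{1/2}(\T)$, this shows that $u\in C^{1/2}_\loc$. Lemma
\ref{l:gain} improves this to $u\in C^{3/4}_\loc$. Whenever $s\ge3/4$ is allowed and
$u\in C^s_\loc$, Lemmas \ref{l:Rholder} and \ref{l:gain} give $u\in C^q_\loc$ for every allowed
$q<s+3/4$. Any allowed exponent is reached in finitely many steps.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ be the weak solution of Proposition \ref{p:exist}. We replace $T$ by $T/2$, so that
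Proposition \ref{p:reg} holds up to and including the final time. Conclusion (2) of Theorem
\ref{t:main} is Corollary \ref{c:unique}. Conclusion (4) is Proposition \ref{p:reg} with
$s=k+\gamma$.

For (3) we also need to estimate $\partial_tX$. Let $s=k+\gamma$ be allowed, with $k\ge1$ and
$0<\gamma<1$. Integration by parts in \eqref{e:X} gives
\[
 \partial_tX=-\int_\T c_\alpha\,\frac{d\alpha}{\alpha},\qquad
 c_\alpha(\theta)=DG(m_\alpha u(\theta))[u(\theta+\alpha)]\,\delta_\alpha\bT(u)(\theta).
\]
Locally in $t>0$, the function $c_\alpha$ is $O(1)$ in $C^s$ and $O(|\alpha|)$ in $L^\infty$. By
\eqref{e:holder} it is $O(|\alpha|^{\gamma/s})$ in $C^k$. So $\partial_tX$ is of class $C^k$, and
over a distance $h\le1/2$ its derivatives of order $k$ vary by at most a constant times
\[
 \int_\T\min\big(h^\gamma,|\alpha|^{\gamma/s}\big)\frac{d\alpha}{|\alpha|}
 \lesssim h^\gamma\log(1/h).
\]
This is the bound stated in Remark \ref{r:wording}(b). With $k=1$, every $\gamma<1$ may be used.
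Hence both $X'$ and $\partial_tX$ lie in $C^{1,\beta}_\loc((0,T]\times\T)$ for all $\beta<1$,
which proves (3).

It remains to check that $X$ is a strong solution. Since $u$ and $\bT(u)$ lie in
$C^{1,\beta}_\loc$, the principal value in \eqref{e:u} converges locally uniformly for $t>0$. Both
sides of \eqref{e:X} and of \eqref{e:u} are then continuous, so these equations hold pointwise.
Admissibility gives $|X(t)|_*\ge\rho$, and $u\in C([0,T];B)$ gives
$\|X'(t)-X_0'\|_\infty\to0$ as $t\to0$. This proves (1), and with it Theorem \ref{t:main}. \qed

\end{document}
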